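# Inlining Constructive Hybrid Games in One Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohrer and Platzer showed that a proof in constructive differential game logic (CdGL) that a player wins a hybrid game can be inlined into that game. The result is a hybrid system which provably has the same postcondition and provably refines the game. We give a shorter proof of this theorem for the same inlining operation. All recursive clauses of inlining have a common shape, so one argument replaces the case-by-case inductions. Angelic loops previously required a dedicated proof rule, justified simultaneously with the theorem. We handle them with the fixed-point rule that CdGL already has.

## 1 Introduction

Hybrid games model cyber-physical systems whose controller faces an opponent while the plant follows differential equations. Differential game logic (dGL) [5] proves that winning strategies exist, and its constructive variant CdGL [2] proves that they are computable. Verified synthesis pipelines such as VeriPhy [14], however, expect hybrid *systems*, where only one player has choices. Bohrer and Platzer [1] connect the two by *inlining*, which turns a proof $M$ of $[\alpha]\phi$ into a program $\alpha \bmod M$. Their main result says that this program is a system, that it satisfies $\phi$, and that it refines $\alpha$.

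Their proof has one induction for each property, the last two with about twenty cases each. The hardest case, Angelic repetition, appeals to an extra rule R⟨∗⟩ whose conclusion is the desired refinement. The soundness of that rule is proved simultaneously with the theorem, using normality axioms for systems. How much of this is needed?

This paper shows that two observations suffice.

1. The last rule of a proof does not inspect the games that remain to be played. It leads from a context $\Gamma$, through some system $\pi$, to a context $\Delta$. It therefore carries *any* consequence $X$ of $\Delta$ back to a consequence $[\pi]X$ of $\Gamma$, and we can take the induction hypotheses for $X$. What remains for each rule is one local refinement, which is usually an axiom.
2. A refinement is a formula, so it can serve as the induction formula of the fixed-point rule. Angelic loops then need no rule of their own.

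**Contributions.** We prove all three properties in one induction with one uniform step. We use no lemma of [1] and derive the Angelic loop case without R⟨∗⟩. We also spell out three conventions on which the original proof silently relies. Two concern how rules are read (Section 4). The third is a freshness condition without which the theorem is false (Section 5).

Section 2 discusses related work. Section 3 recalls the syntax and Section 4 the proof rules. Section 5 defines inlining and states the theorem, and Section 6 concludes. Appendix A has the complete proof.

## 2 Related Work

**Games in Logic.** CdGL [2] combines constructive game logic [3] with dGL [5], both descended from Parikh's game logic [6]. The theorem, the inlining operation, the refinement calculus, and the pairing of proof rules with refinement axioms are due to Bohrer and Platzer [1]. So is the idea of reusing the steps of a game proof for the inlined system. We know of no other proof of their theorem. Our comparisons refer to the February 2020 version of [1]. Later work calls inlining *reification* and builds a proof language on it [4].

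**Refinement.** The calculus of [1] draws on game algebra [7] and differential refinement logic [8]. Recording contextual facts as assertions inside a program, as our Angelic loop lemma does, is standard in the refinement calculus [9]. Celiku and von Wright [10] use that calculus to implement angelic choices.

**Strategy Synthesis.** Mamouras [11] annotates Hoare derivations for propositional games with programs that implement Angel's strategy. We follow his pattern of letting one derivation carry both the program and its correctness. His calculus concerns partial correctness and so needs no termination argument. Kabra et al. [12] represent winning policies of classical hybrid games by subvalue maps, where we start from proofs.

## 3 Syntax

Terms $f,g$ are computable real functions of the state. Games and formulas are given by

$$\alpha,\beta ::= {?\phi} \mid x:=f \mid x:=\ast \mid x'=f\,\&\,\psi \mid \alpha\cup\beta \mid \alpha;\beta \mid \alpha^\ast \mid \alpha^d,$$

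$$\phi,\psi ::= \langle\alpha\rangle\phi \mid [\alpha]\phi \mid f\sim g \mid \alpha\le\beta .$$

The active player resolves choices, values, durations and repetitions, and must pass the tests. The dual $\alpha^d$ exchanges the roles. Formulas $\langle\alpha\rangle\phi$ and $[\alpha]\phi$ say that Angel can computably achieve $\phi$ against Demon when she starts as the active or the dormant player, respectively. First-order connectives are definable, for example $\phi\land\psi$ as $\langle?\phi\rangle\psi$ and $\phi\to\psi$ as $[?\phi]\psi$. The game $\mathsf{skip}$ is $?\mathsf{tt}$. Braces group games, and $;$ binds tighter than $\cup$.

A *system* is a game without $^d$. The letters $\pi,\rho,\sigma,\tau$ denote systems.

The Demonic refinement $\alpha\le\beta$ holds in a state if, for every postcondition $P$, a strategy for $[\alpha]P$ yields one for $[\beta]P$. We write $\cong$ for mutual refinement. For predicativity, each refinement carries a *rank* that bounds its games and postconditions. We fix any rank that bounds the games and formulas of the proof being inlined, and omit it.

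### 3.1 Example Game

In this variant of the push-pull cart of [1], Demon picks a force $u$, Angel answers with a force $v$, and the cart moves:

$$G=\{\{u:=-1\cup u:=1\};\ \{v:=\ast\}^d;\ x'=u+v\}^\ast .$$

Angel proves $x=0\vdash[G]\,x=0$ by always choosing $v=-u$.

## 4 Proof Calculus

The inlining theorem asserts derivability in the calculus of [1]. We list the rules that our derivations use.

### 4.1 Rules of CdGL

We use weakening, natural deduction for the first-order connectives, and the rule $[\cup]$I, which infers $[\alpha\cup\beta]X$ from $[\alpha]X$ and $[\beta]X$. Invertible rules identify $[\alpha;\beta]X$ with $[\alpha][\beta]X$ and $[\alpha^d]X$ with $\langle\alpha\rangle X$, and likewise with boxes and diamonds exchanged. We apply these silently.

A *straight-line* system is a sequence of tests and assignments. It transforms contexts by

$$\Gamma^{?\psi}=\Gamma,\psi\qquad \Gamma^{x:=\ast}=\Gamma_x^{\bar x}\qquad \Gamma^{x:=f}=\Gamma_x^{\bar x},\,x=f_x^{\bar x}\qquad \Gamma^{\pi;\rho}=(\Gamma^\pi)^\rho ,$$

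where $x$ is renamed to a fresh $\bar x$ that holds its old value. The introduction rules for tests and assignments combine into rule I below, for straight-line $\pi$.

$$\text{I}\ \frac{\Gamma^\pi\vdash X}{\Gamma\vdash[\pi]X}\qquad 
\text{mon}\ \frac{\Gamma\vdash[\alpha]X\quad X\vdash Y}{\Gamma\vdash[\alpha]Y}\qquad
\text{iG}\ \frac{\Gamma,y=f\vdash X}{\Gamma\vdash X}\ (y\text{ fresh})$$

$$[\ast]\text{I}\ \frac{\Gamma\vdash J\quad J\vdash[\alpha]J\quad J\vdash X}{\Gamma\vdash[\alpha^\ast]X}\qquad
\text{FP}\ \frac{\Gamma\vdash\langle\alpha^\ast\rangle X\quad X\vdash Y\quad\langle\alpha\rangle Y\vdash Y}{\Gamma\vdash Y}$$

$$\langle\ast\rangle\text{I}\ \frac{\Gamma\vdash J\qquad J,\,m_0=m,\,m\succ0\vdash\langle\alpha\rangle(J\land m_0\succ m)\qquad J,\,m=0\vdash X}{\Gamma\vdash\langle\alpha^\ast\rangle X}$$

$$\text{DS}\ \frac{\Gamma\vdash[\rho]X}{\Gamma\vdash[x'=f\,\&\,\psi]X}$$

In $\langle\ast\rangle$I, $m$ is a termination metric and $m_0$ is fresh. In DS, $sln$ solves the ODE as a function of a fresh duration variable $s$, and $\rho$ is the straight-line system

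$$s:=\ast;\ ?s\ge0;\ ?\big(\forall r{\in}[0,s]\,[s:=r;x:=sln]\psi\big);\ x:=sln;\ x':=f .$$

In [1], DS is printed with the condition that $x'$ is not free in $X$, but the inlining proofs there apply it without this check. The condition is unnecessary, since $\rho$ sets $x'$ exactly as the ODE does. We omit it too.

### 4.2 Refinement Rules

Refinement is reflexive (refl) and transitive (trans). The other rules with premises are as follows.

$$;\text{S}\ \frac{\Gamma\vdash\pi\le\alpha\quad\Gamma\vdash[\pi](\beta_1\le\beta_2)}{\Gamma\vdash\pi;\beta_1\le\alpha;\beta_2}\qquad
;\text{G}\ \frac{\Gamma\vdash\alpha_1\le\alpha_2\quad\cdot\vdash\beta_1\le\beta_2}{\Gamma\vdash\alpha_1;\beta_1\le\alpha_2;\beta_2}$$

$$[\cup]\text{R}\ \frac{\Gamma\vdash\alpha\le\beta_1\quad\Gamma\vdash\alpha\le\beta_2}{\Gamma\vdash\alpha\le\beta_1\cup\beta_2}\qquad
\text{un}{\ast}\ \frac{\Gamma\vdash[\tau^\ast](\tau\le\alpha)}{\Gamma\vdash\tau^\ast\le\alpha^\ast}$$

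$$[?]\ \frac{\Gamma\vdash\psi\to\phi}{\Gamma\vdash{?\phi}\le{?\psi}}\qquad
\langle?\rangle\ \frac{\Gamma\vdash\phi\to\psi}{\Gamma\vdash\{?\phi\}^d\le\{?\psi\}^d}\qquad
\text{DC}\ \frac{\Gamma\vdash[x'=f\,\&\,\psi]C}{\Gamma\vdash\{x'=f\,\&\,\psi\}\cong\{x'=f\,\&\,\psi\land C\}}$$

$$\text{SOL}\ \frac{\Gamma\vdash\mathrm{dom}(e)}{\Gamma,\,t=0,\,e\ge0\vdash\mathrm{run}(e)\le\{t'=1,x'=f\,\&\,\psi\}^d}$$

In SOL, $sln$ solves the ODE as a function of $t$, the term $e$ does not depend on $t,t',x,x'$, and

$$\mathrm{dom}(e)=[t:=\ast;\,?0\le t\le e;\,x:=sln]\psi,\qquad \mathrm{run}(e)=\{t:=e;\,x:=sln;\,x':=f;\,t':=1\}.$$

The axioms below hold in every context.

| Name | Axiom |
|---|---|
| $[\cup]$L | $\alpha_1\cup\alpha_2\le\alpha_j$ |
| $\langle\cup\rangle$R | $\alpha_j^d\le\{\alpha_1\cup\alpha_2\}^d$ |
| ;id | $\mathsf{skip};\alpha\cong\alpha\cong\alpha;\mathsf{skip}$ |
| ;A | $\{\alpha;\beta\};\gamma\cong\alpha;\{\beta;\gamma\}$ |
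| ;d$_r$ | $\{\alpha\cup\beta\};\gamma\cong\alpha;\gamma\cup\beta;\gamma$ |
| skip$^d$, DDE | $\mathsf{skip}^d\cong\mathsf{skip}$ and $\{\alpha^d\}^d\cong\alpha$ |
| ;$^d$, :=$^d$ | $\{\alpha;\beta\}^d\cong\alpha^d;\beta^d$ and $\{x:=f\}^d\cong x:=f$ |
| $\langle{:}\ast\rangle$ | $\{x:=f\}^d\le\{x:=\ast\}^d$ |
| :=:= | $x:=f;x:=g\cong x:=g$, if $x$ is not free in $g$ |
| roll | $\mathsf{skip}\cup\alpha;\alpha^\ast\cong\alpha^\ast$ |
| roll$^d$ | $\{\mathsf{skip}\cup\alpha;\alpha^\ast\}^d\le\{\alpha^\ast\}^d$ |
| DW | $x:=\ast;x':=f;?\psi\le\{x'=f\,\&\,\psi\}$ |
| DG | $y:=g;\{x'=f,y'=ay+b\,\&\,\psi\}\le\{x'=f\,\&\,\psi\};\{y:=\ast;y':=\ast\}^d$, with $y$ fresh for $g,f,a,b,\psi$ |

Only the Demonic form of roll is printed in [1], but the refinement proof there uses roll$^d$ in its cases $\langle\ast\rangle$S and $\langle\ast\rangle$G. The axiom says that $\langle\alpha^\ast\rangle P$ follows from $P$ and also from $\langle\alpha\rangle\langle\alpha^\ast\rangle P$. These are the two constructors of the inductive type that interprets Angelic repetition.

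## 5 Theory

Inlining commits to the choices that a proof makes for Angel and leaves the remaining choices to Demon. We describe the proofs it applies to, define it, and state its correctness.

### Technicalities

As in [1], inlining applies to normal proofs of sequents $\Gamma\vdash[L]\phi$. Here $L$ is a list of games composed in sequence, the empty list is $\mathsf{skip}$, and diamonds are written as boxes of duals.

A formula is *system-test* if, apart from first-order connectives, its only modalities are boxes of systems. A proof is system-test if its hypotheses, tests and domain constraints are. We use only the fact that these formulas contain no $^d$.

The *ghosts* of a rule are the fresh variables $\bar x$, $m_0$ or $s$ that it adds to the context of its subproofs. We read their freshness as follows.

> **Ghost convention.** The ghosts of a rule do not occur in the systems inlined from its subproofs.

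The proof in [1] uses this whenever it reapplies an assignment rule to an inlined postcondition, and no proof can avoid it. For example, the sequent $x>0\vdash[x:=0;\{z:=\ast\}^d]\,z>0$ has a proof that chooses the ghost $\bar x$ for $z$. That proof would inline to $x:=0;z:=\bar x$, which violates $z>0$ when started with $x=1$ and $\bar x=0$. Invariants may mention ghosts freely, because invariants are not inlined.

### Definitions

A normal proof $M$ is either a leaf or a step.

A *leaf* proves $\Gamma\vdash[L]\phi$ for a system $L$ and is not decomposed further. This covers the empty list and differential invariants. It also covers proofs by hypothesis, since hypotheses are system-test. For a leaf, $L\bmod M=L$.

A *step* proves $\Gamma\vdash[\gamma;L]\phi$ by a rule of Table 1. It has one or two main subproofs

$$\Delta_k\vdash M_k:[\delta_k;L]\phi$$

and possibly side premises, whose derivations are arbitrary. Its inlining is

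$$\{\gamma;L\}\bmod M\;=\;\bigcup_k\ \pi_k;\big(\{\delta_k;L\}\bmod M_k\big).$$

Thus a step consumes the head $\gamma$, emits the system $\pi_k$, and puts $\delta_k$ back on the list.

**Table 1.** The steps. A dash denotes an omitted game, which acts as $\mathsf{skip}$. Rows 1, 4 and 5 have two main subproofs, whose entries are separated by a slash. The last column is used in Lemma 4.

| | Rule | $\gamma$ | $\pi_k$ | $\delta_k$ | Side premises, in $\Gamma$ | (H) by |
|---|---|---|---|---|---|---|
| 1 | case | – | $?P_1$ / $?P_2$ | – / – | $P_1\lor P_2$ | Lemma 4 |
| 2 | $[:=]$I, $[{:}\ast]$I, $[?]$I | $x:=f$, $x:=\ast$, $?\psi$ | $\gamma$ | – | | refl |
| 3 | $[;]$I | $\{\alpha;\beta\}$ | – | $\alpha;\beta$ | | refl |
| 4 | $[\cup]$I | $\alpha\cup\beta$ | – / – | $\alpha$ / $\beta$ | | refl |
| 5 | $[\ast]$R | $\alpha^\ast$ | – / – | – / $\alpha;\alpha^\ast$ | | roll |
| 6 | $[\ast]$I | $\alpha^\ast$ | $\tau^\ast$ | – | $J$ | Lemma 2 |
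| 7 | $\langle:=\rangle$I, $\langle{:}\ast\rangle$I with witness $f$ | $\{x:=f\}^d$, $\{x:=\ast\}^d$ | $x:=f$ | – | | :=$^d$, $\langle{:}\ast\rangle$ |
| 8 | $\langle?\rangle$I | $\{?\psi\}^d$ | – | – | $\psi$ | skip$^d$, $\langle?\rangle$ |
| 9 | $\langle;\rangle$I | $\{\alpha;\beta\}^d$ | – | $\alpha^d;\beta^d$ | | ;$^d$ |
| 10 | $\langle\cup\rangle$I$j$ | $\{\alpha_1\cup\alpha_2\}^d$ | – | $\alpha_j^d$ | | $\langle\cup\rangle$R |
| 11 | $\langle{}^d\rangle$I | $\{\alpha^d\}^d$ | – | $\alpha$ | | DDE |
| 12 | $\langle\ast\rangle$S, $\langle\ast\rangle$G | $\{\alpha^\ast\}^d$ | – | – for S, $\alpha^d;\{\alpha^\ast\}^d$ for G | | (U), Appendix A |
| 13 | $\langle\ast\rangle$I | $\{\alpha^\ast\}^d$ | $\{?m\succ0;\tau\}^\ast;?m=0$ | – | $J$ | Lemma 3 |
| 14 | DS | $x'=f\,\&\,\psi$ | $\gamma$ | – | | refl |
| 15 | DC | $x'=f\,\&\,\psi$ | – | $x'=f\,\&\,\psi\land C$ | $[\gamma]C$ | DC |
| 16 | DW | $x'=f\,\&\,\psi$ | $x:=\ast;x':=f;?\psi$ | – | | DW |
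| 17 | DG | $\{x'=f\,\&\,\psi\};\{y:=\ast;y':=\ast\}^d$ | $y:=g$ | $x'=f,y'=ay+b\,\&\,\psi$ | | DG |
| 18 | AS | $t:=0;\{t'=1,x'=f\,\&\,\psi\}^d$ | $\mathrm{run}(e)$ | – | $e\ge0$, $\mathrm{dom}(e)$ | Lemma 4 |

The context $\Delta_k$ is $\Gamma^{\pi_k}$, or $\Gamma$ if $\pi_k$ is omitted, except in four rows.

- In row 6, $\Delta_1$ is $J$. There is also a body proof $J\vdash N:[\alpha]J$, and $\tau=\alpha\bmod N$.
- In row 13, $\Delta_1$ is $J,\,m=0$. There is also a body proof $J,\,m_0=m,\,m\succ0\vdash N:[\alpha^d](J\land m_0\succ m)$, and $\tau=\alpha^d\bmod N$.
- In row 14, $\Delta_1$ is $\Gamma^\rho$, with $\rho$ as in DS.
- In row 16, $\Delta_1$ is $\Gamma^{\pi_1}$ without the equation for $x'$.

Row 17 has the side condition of axiom DG. In row 18, $sln$ solves the ODE and the clock $t$ is fresh for $\Gamma$ and for the duration $e$, which may depend on $x$.

This is the operation of [1], including the clauses that appear only in its appendix (rows 5 and 12) or implicitly (row 11). Its DS clause, which begins with $t:=0$, is row 2 followed by row 14. It writes the premise $\mathrm{dom}(e)$ as $\forall r{\in}[0,e]\,\langle t:=r;x:=sln\rangle\psi$. Instantiating $r$ to $t$ and cancelling $t:=t$ gives our form.

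### Inlining Example

The proof for the game $G$ of Section 3.1 uses row 6 with invariant $x=0$. After row 3 splits the body into a list, it uses row 4, and then rows 2, 7 and 14 in each branch. Up to trailing skips, it inlines to

$$\big\{\{u:=-1;\,v:=-u;\,x'=u+v\}\ \cup\ \{u:=1;\,v:=-u;\,x'=u+v\}\big\}^\ast .$$

### Theorems

The three inlining theorems of [1] are the three parts of the following statement.

**Theorem 1 (Inlining).** *Let $\Gamma\vdash M:[\alpha]\phi$ be a normal system-test proof, under the ghost convention, for a hybrid game $\alpha$. Then:*

- *(Systemhood) $\alpha\bmod M$ is a system.*
- *(Transfer) $\Gamma\vdash[\alpha\bmod M]\phi$.*
- *(Refinement) $\Gamma\vdash(\alpha\bmod M)\le\alpha$.*

The proof, in Appendix A, rests on two properties of every step. The *entry* property (E) moves any formula from $\Delta_k$ to $\Gamma$ under $[\pi_k]$. The *head* property (H) says that the replacement for $\gamma$ refines $\gamma$. Transfer follows from (E), and refinement from (E) and (H). Theorem 1 is a statement about derivability, so the soundness of the calculus is neither used nor reproved.

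## 6 Conclusion

We proved the correctness of inlining by one induction whose step is the same for every rule. Angelic repetition needs only convergence, fixed-point induction and unrolling. The rule R⟨∗⟩ can therefore be dropped, and with it the mutual dependence between soundness and inlining. To extend inlining to a further rule, it suffices to check that the rule emits a system and satisfies (E) and (H).

Proofs whose strategies read ghosts would need a different operation, one that stores the ghosts and refines the game only up to auxiliary variables. Such refinements have recently been studied for systems [13], and it would be useful to have them for games.

## A Theory Proofs

**Notations and Preliminaries.** Chains of refinements are joined by trans. By $[\cup]$L and $[\cup]$R, choice is monotone in both arguments. By ;G, composition is monotone on the left, and axioms may also be applied on the right. We therefore reassociate compositions and insert or delete $\mathsf{skip}$ without comment. Rule $[?]$ gives

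$$P\vdash{?P}\le\mathsf{skip}.\tag{T}$$

Axioms skip$^d$ and ;$^d$, followed by $\langle\cup\rangle$R and roll$^d$, give

$$\mathsf{skip}\le\{\alpha^\ast\}^d\qquad\text{and}\qquad\alpha^d;\{\alpha^\ast\}^d\le\{\alpha^\ast\}^d.\tag{U}$$

### A.1 Loops

**Lemma 2 (Demonic loops).** *Let $\tau$ be a system. Suppose $\Gamma\vdash J$, $\ J\vdash[\tau]J$ and $J\vdash\tau\le\alpha$. Then $J\vdash X$ implies $\Gamma\vdash[\tau^\ast]X$ for every $X$, and $\Gamma\vdash\tau^\ast\le\alpha^\ast$.*

*Proof.* The first claim is $[\ast]$I. Its instance with $X=(\tau\le\alpha)$ is the premise of un$\ast$. ∎

**Lemma 3 (Angelic loops).** *Let $\tau$ be a system. Let $\Theta$ be the context $J,\,m_0=m,\,m\succ0$, where $m_0$ is fresh for $J,m,\alpha,\tau$. Suppose*

$$\Gamma\vdash J,\qquad\Theta\vdash[\tau](J\land m_0\succ m),\qquad\Theta\vdash\tau\le\alpha^d,$$

*and put $\pi=\{?m\succ0;\tau\}^\ast;?m=0$. Then $J,\,m=0\vdash X$ implies $\Gamma\vdash[\pi]X$ for every $X$, and $\Gamma\vdash\pi\le\{\alpha^\ast\}^d$.*

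*Proof.* Rules mon and iG turn the second assumption into $J,\,m\succ0\vdash[\tau]J$, so $J\vdash[?m\succ0;\tau]J$. If $J,\,m=0\vdash X$, then also $J\vdash[?m=0]X$. Rule $[\ast]$I with invariant $J$ proves the first claim.

For the second claim, let $R$ be the formula $\pi\le\{\alpha^\ast\}^d$. By roll and $[\cup]$L, every loop satisfies $\beta^\ast\le\mathsf{skip}$ and $\beta^\ast\le\beta;\beta^\ast$. This gives the first refinement in each of the chains

$$m=0\ \vdash\ \pi\ \le\ {?m=0}\ \le\ \mathsf{skip}\ \le\ \{\alpha^\ast\}^d,\tag{1}$$

$$m\succ0,\ \tau\le\alpha^d,\ [\tau]R\ \vdash\ \pi\ \le\ {?m\succ0};\tau;\pi\ \le\ \tau;\pi\ \le\ \alpha^d;\{\alpha^\ast\}^d\ \le\ \{\alpha^\ast\}^d.\tag{2}$$

In both chains, the second refinement is (T) and the last is (U). The third refinement in (2) is ;S, whose premises are the last two hypotheses of (2).

Now consider the auxiliary game

$$\eta\ =\ ?(m\succ0\land\tau\le\alpha^d);\ \tau^d .$$

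For every $Y$, the formula $\langle\eta\rangle Y$ is interderivable with $m\succ0\land(\tau\le\alpha^d)\land[\tau]Y$. The assumptions of the lemma thus give $\Theta\vdash\langle\eta\rangle(J\land m_0\succ m)$, and $\langle\ast\rangle$I yields

$$\Gamma\vdash\langle\eta^\ast\rangle\,m=0 .$$

Moreover, (1) says $m=0\vdash R$, and (2) says $\langle\eta\rangle R\vdash R$. These three sequents are the premises of FP, whose conclusion is $\Gamma\vdash R$.

The game $\eta$ contains a refinement and so has a higher rank. This is harmless, because $\eta$ occurs only in modalities and neither $\langle\ast\rangle$I nor FP restricts ranks. ∎

### A.2 Inlining

**Lemma 4 (Steps).** *Let $M$ be a step satisfying the hypotheses of Theorem 1. In rows 6 and 13, suppose that the theorem holds for the body proof $N$. Then each $\pi_k$ is a system, and:*

- *(E) If $\Delta_k\vdash X$ and the ghosts of the step do not occur in $X$, then $\Gamma\vdash[\pi_k]X$.*
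- *(H) $\Gamma\vdash\big(\bigcup_k\pi_k;\delta_k\big)\le\gamma$.*

*Proof.* Each $\pi_k$ is built without $^d$ from assignments, from tests and ODEs with system-test formulas, and from the system $\tau$. So it is a system.

In rows 6 and 13, (E) and (H) are Lemmas 2 and 3. Their assumptions are the side premise $\Gamma\vdash J$ together with transfer and refinement for $N$. The ghost convention makes $m_0$ fresh for $\tau$.

*Property (E) in the other rows.* In row 14, apply I to $\rho$ and then DS. In every remaining row, either $\pi_k$ is omitted and $\Delta_k=\Gamma$, or $\pi_k$ is straight-line and $\Delta_k\subseteq\Gamma^{\pi_k}$. In the latter case, weakening and I apply.

*Property (H) in the other rows.* Except in rows 1 and 18, (H) is the rule named in the last column of Table 1, or a chain of the two rules named there. The side premise supplies the premise of $\langle?\rangle$ in row 8 and of DC in row 15.

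In row 1, $[\cup]$L and (T) give $P_k\vdash{?P_1}\cup{?P_2}\le{?P_k}\le\mathsf{skip}$ for each $k$. Case analysis on $\Gamma\vdash P_1\lor P_2$ proves (H).

In row 18, write $\omega=\{t'=1,x'=f\,\&\,\psi\}^d$. Applying SOL to a fresh variable $z$ gives

$$\Gamma,\,t=0\ \vdash\ \forall z\,\big(z\ge0\to\mathrm{dom}(z)\to\mathrm{run}(z)\le\omega\big).$$

No variable other than $t$ is bound above an occurrence of $z$, and $t$ is fresh for $e$, so we may instantiate $z$ to $e$. The side premises then give $\Gamma,\,t=0\vdash\mathrm{run}(e)\le\omega$. Since $t$ is fresh for $\Gamma$, rule I yields $\Gamma\vdash[t:=0](\mathrm{run}(e)\le\omega)$. By :=:= and then ;S with refl,

$$\Gamma\ \vdash\ \mathrm{run}(e)\ \cong\ t:=0;\mathrm{run}(e)\ \le\ t:=0;\omega ,$$

which is (H). ∎

**Proof of Theorem 1.** We use induction on $M$, for all contexts, lists and postconditions. For a leaf, $L\bmod M=L$ is a system, transfer is $M$ itself, and refinement is refl.

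Let $M$ be a step that proves $\Gamma\vdash[\gamma;L]\phi$. The induction hypothesis covers the body proof, if there is one, so Lemma 4 applies. Put $\sigma_k=\{\delta_k;L\}\bmod M_k$, so that the inlining of $M$ is $\sigma=\bigcup_k\pi_k;\sigma_k$. By the induction hypothesis, each $\sigma_k$ is a system and

$$\Delta_k\vdash[\sigma_k]\phi,\qquad\Delta_k\vdash\sigma_k\le\delta_k;L .$$

Since the $\pi_k$ are systems too, $\sigma$ is a system.

The ghosts of the step are fresh for $\delta_k$, $L$ and $\phi$ by the side condition of its rule, and for $\sigma_k$ by the ghost convention. Applying (E) to both sequents gives

$$\Gamma\vdash[\pi_k][\sigma_k]\phi,\qquad\Gamma\vdash[\pi_k](\sigma_k\le\delta_k;L).$$

The first gives transfer, $\Gamma\vdash[\sigma]\phi$, using $[\cup]$I if there are two branches. The second gives $\Gamma\vdash\pi_k;\sigma_k\le\pi_k;\delta_k;L$ by ;S with refl. Monotonicity of choice, ;d$_r$ and (H) now give refinement:

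$$\Gamma\ \vdash\ \sigma\ \le\ \bigcup_k\{\pi_k;\delta_k;L\}\ \cong\ \Big\{\bigcup_k\pi_k;\delta_k\Big\};L\ \le\ \gamma;L .$$

This completes the induction. ∎
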